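# Complex- and quaternion-hyperbolic reflection groups without the Leech lattice

Claude

*Autonomous unpublished manuscript*

**Abstract**

Allcock obtained finite-covolume reflection groups on complex and quaternionic hyperbolic spaces by proving that certain selfdual Lorentzian lattices over the Eisenstein, Gaussian and Hurwitz integers are reflective. His groups on $\mathbb CH^7$ and $\mathbb HH^5$ depend on the covering radius of the Leech lattice. We give a short proof of his theorem which uses nothing about the Leech, Coxeter-Todd or Barnes-Wall lattices. It is an induction on the dimension, driven by Blichfeldt's packing argument. It shows that reflections generate $\operatorname{Aut}I_{n,1}$ for all $2\le n\le7$ over the Eisenstein integers and all $2\le n\le5$ over the Hurwitz integers. This fills the gaps in Allcock's list of dimensions and lowers his bound on the quaternionic index from 4 to 1.

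## 1. Introduction

The purpose of this paper is to simplify the proof of the main theorem of Allcock [1]. Let $L$ be a Lorentzian lattice over the Eisenstein integers $\mathcal E$, the Gaussian integers $\mathcal G$ or the Hurwitz integers $\mathcal H$. One calls $L$ reflective if the group $\operatorname{Reflec}L$ generated by its reflections has finite index in $\operatorname{Aut}L$. This is equivalent to $\operatorname{Reflec}L$ having finite covolume on the associated hyperbolic space. Allcock's theorem states that the lattices

$$
\begin{array}{ll}
I^{\mathcal E}_{n,1}& n=1,2,3,4,7,\\
II^{\mathcal G}_{n,1}& n=1,5,\\
I^{\mathcal H}_{n,1}& n=1,2,3,5
\end{array}
$$

are reflective, and that for $n\ge2$ the index is $1$ in the Eisenstein cases and at most $4$ in the Hurwitz cases. We prove all of this and somewhat more. Corollary 3.2 treats $n=1$ and the Gaussian lattices, and Theorem 5.3 says that

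$$
\operatorname{Reflec}L=\operatorname{Aut}L\qquad\text{for }L=I^{\mathcal E}_{n,1}\ (2\le n\le7)\text{ and }L=I^{\mathcal H}_{n,1}\ (2\le n\le5).
$$

Allcock's method, modeled on Conway's [4], is to write $L=\Lambda\oplus II_{1,1}$ and reduce the heights of null vectors. This needs a covering of $\Lambda\otimes\mathbb R$ by balls of prescribed radii. For $I^{\mathcal E}_{7,1}$ and $I^{\mathcal H}_{5,1}$ he takes $\Lambda$ to be the Coxeter-Todd and Barnes-Wall lattices, embeds them in the Leech lattice, and appeals to its covering radius, found by Conway, Parker and Sloane [5]. He also uses the automorphism groups of the two lattices, the deep holes of the Barnes-Wall lattice and the diagrams of the deep holes of the Leech lattice. We know of no other proof of these two cases.

We work instead with vectors of norm 1. The stabilizer of a basis vector $r$ of norm 1 in $I_{n,1}$ is $\operatorname{Aut}I_{n-1,1}$, so transitivity on such vectors gives an induction on $n$. Another vector $s$ of norm 1, unless it is obviously equivalent to $r$, projects to a point of the hyperbolic space of $I_{n-1,1}$. To move $s$ closer to $r$ we need only one vector of $I_{n-1,1}$, of norm 0 or 1, near this point. So we look for a short vector in a Euclidean lattice of known volume, rather than for a covering radius. A volume estimate supplies a vector of norm $1$, $0$, $-1$ or $-2$, and the last two possibilities can be traded for the first two. One argument serves for both rings and all dimensions.

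Beyond elementary facts, we quote only the covering radius of $E_8$ (for $II^{\mathcal G}_{5,1}$), the modularity of theta series, and the formula for the number of zeros of a modular form. No classification of lattices is needed, and no result of [1] is assumed. We do not revisit the other topics of [1], such as the enumeration of definite lattices and the comparison with the Deligne-Mostow groups.

Mark, Paupert and Polletta [10] showed by a computer calculation that the projective automorphism group of $I^{\mathcal H}_{2,1}$ is generated by reflections. Engel [8] has recently sketched a proof, using a period map, that $I^{\mathcal E}_{12,1}$ is reflective. We have not found in the literature the cases $I^{\mathcal E}_{5,1}$, $I^{\mathcal E}_{6,1}$ and $I^{\mathcal H}_{4,1}$, or the exact index for $I^{\mathcal H}_{3,1}$ and $I^{\mathcal H}_{5,1}$.

Section 2 fixes notation. Section 3 condenses the elementary part of Allcock's argument, which we need for the Gaussian lattices and to start the induction. Section 4 finds the short vectors, and Section 5 carries out the induction.

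## 2. Lattices

Let $\mathcal R$ be $\mathcal G=\mathbb Z[\mathrm i]$, $\mathcal E=\mathbb Z[\omega]$ or $\mathcal H=\mathbb Z[\mathrm i,\mathrm j,\mathrm k,\omega]$, and let $\mathbb K=\mathcal R\otimes\mathbb R$. Here $\omega=(-1+\theta)/2$, with $\theta=\sqrt{-3}$ in $\mathcal E$ and $\theta=\mathrm i+\mathrm j+\mathrm k$ in $\mathcal H$. The group $\operatorname{Im}\mathcal R$ of purely imaginary elements of $\mathcal R$ is respectively $\mathbb Z\mathrm i$, $\mathbb Z\theta$ or $\mathbb Z\mathrm i+\mathbb Z\mathrm j+\mathbb Z\mathrm k$.

An $\mathcal R$-lattice $L$ is a free right $\mathcal R$-module of finite rank with a nondegenerate $\mathcal R$-valued Hermitian form $\langle\ |\ \rangle$, linear in the second variable. The norm of $v$ is $v^2=\langle v|v\rangle$. We call $L$ selfdual if it contains every $v\in L\otimes\mathbb R$ with $\langle L|v\rangle\subseteq\mathcal R$. A vector of norm $\pm1$ spans an orthogonal summand, whose complement is selfdual if $L$ is. The real form of $L$ is the underlying $\mathbb Z$-lattice with the form $\operatorname{Re}\langle\ |\ \rangle$, and $\operatorname{vol}L$ is the square root of the absolute value of its determinant.

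The lattices $I_{n,1}$ and $II_{1,1}$ have Gram matrices $\operatorname{diag}[1,\dots,1,-1]$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Over $\mathcal E$ and $\mathcal H$ we have $II_{1,1}\cong I_{1,1}$, because $(1,-\omega)$ and $(1,\bar\omega)$ are orthogonal and have norms $1$ and $-1$. By definition $II^{\mathcal G}_{5,1}=E_8^{\mathcal G}\oplus II_{1,1}$, where $E_8^{\mathcal G}$ is a Gaussian lattice with real form $E_8$.

Vectors of norms 1 and 2 in $L$ are called short and long roots. For $r^2>0$ and a root of unity $\xi$, the $\xi$-reflection in $r$ is

$$
v\mapsto v-r(1-\xi)\langle r|v\rangle/r^2 .
$$

It preserves $L$ if $r$ is a short root and $\xi$ is a unit, or if $r$ is a long root and $\xi=-1$. The reflections preserving $L$ generate the normal subgroup $\operatorname{Reflec}L$ of $\operatorname{Aut}L$.

In the next two lemmas, and in Sections 4 and 5, $\mathcal R$ is $\mathcal E$ or $\mathcal H$ and we use the following constants.

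| $\mathcal R$ | $f=\dim_{\mathbb R}\mathbb K$ | $\eta$ | $p=\eta\bar\eta$ | $\operatorname{vol}\mathcal R$ | $N$ | $b$ |
|---|---|---|---|---|---|---|
| $\mathcal E$ | 2 | $\theta$ | 3 | $\sqrt3/2$ | 6 | $5/2$ |
| $\mathcal H$ | 4 | $1+\mathrm i$ | 2 | $1/2$ | 4 | $2$ |

Call $c\in\mathbb K$ *reduced* if $\operatorname{Re}c\ge\operatorname{Re}(uc)$ for all units $u$. Every element of $\mathbb K$ becomes reduced after left multiplication by some unit.

**Lemma 2.1.** *If $c$ is reduced then $2\operatorname{Re}c\ge\sqrt p\,|c|$. If moreover $\mathcal R=\mathcal H$, then $\operatorname{Re}(c)\operatorname{Re}(\gamma c)\ge|c|^2$ for some $\gamma\in\mathcal H$ with $|\gamma|^2=2$.*

*Proof:* Over $\mathcal E$ we have $|\arg c|\le\pi/6$. Over $\mathcal H$ write $c=c_0+c_1\mathrm i+c_2\mathrm j+c_3\mathrm k$, and let $c_*$ be the largest of $|c_1|,|c_2|,|c_3|$. The units $(1\pm\mathrm i\pm\mathrm j\pm\mathrm k)/2$ show that $c_0\ge|c_1|+|c_2|+|c_3|$. Hence $|c|^2\le c_0(c_0+c_*)\le2c_0^2$. Finally $c_0+c_*=\operatorname{Re}(\gamma c)$ for one of $\gamma=1\pm\mathrm i$, $1\pm\mathrm j$, $1\pm\mathrm k$. ∎

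**Lemma 2.2.** *Let $M$ be selfdual of rank $m$. Its dual as a $\mathbb Z$-lattice, with respect to $2\operatorname{Re}\langle\ |\ \rangle$, is $M\eta^{-1}$. Consequently $\operatorname{vol}M=(\operatorname{vol}\mathcal R)^m$.*

*Proof:* For $M=\mathcal R$ this is the usual description of the duals of the root lattices $A_2$ and $D_4$. In general, therefore, $v$ lies in the dual just when $\langle M|v\rangle\subseteq\mathcal R\eta^{-1}$, that is, when $v\eta\in M$. The index of $M$ in its dual is thus the same as for $\mathcal R^m$, and so is the volume. ∎

## 3. Translations and null vectors

This section is a short form of Lemma 5.1 and Theorems 6.1 and 6.2 of [1]. We reduce heights using translations and a single involution, as in the Euclidean algorithm; compare [9].

Let $\Lambda$ be positive-definite over any of the three rings, and put $L=\Lambda\oplus II_{1,1}$ and $W=\operatorname{Reflec}L$. A vector $(\lambda;\mu,\nu)$ has norm $\lambda^2+2\operatorname{Re}\bar\mu\nu$, and we call $|\mu|$ its height. For $x\in\Lambda\otimes\mathbb R$, purely imaginary $z\in\mathbb K$ and a unit $u$, there are isometries

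$$
\begin{aligned}
T_{x,z}&:(\lambda;\mu,\nu)\mapsto\bigl(\lambda+x\mu;\ \mu,\ \nu-\langle x|\lambda\rangle+(z-x^2/2)\mu\bigr),\\
D_u&:(\lambda;\mu,\nu)\mapsto(\lambda;u\mu,u\nu),\\
S&:(\lambda;\mu,\nu)\mapsto(\lambda;-\nu,-\mu).
\end{aligned}
$$

The last is the reflection in the long root $(0;1,1)$. The translations $T_{x,z}$ preserve heights and satisfy

$$
T_{x,z}T_{x',z'}=T_{x+x',\,z+z'-\operatorname{Im}\langle x|x'\rangle},\qquad gT_{x,z}g^{-1}=T_{gx,z}\quad(g\in\operatorname{Aut}\Lambda).\tag{3.1}
$$

Let $\mathcal T$ be the group of translations preserving $L$, namely those with $x\in\Lambda$ and $z-x^2/2\in\mathcal R$. The vectors $x$ that occur form a group $\Lambda_0$. This is $\Lambda$ over $\mathcal E$ and $\mathcal H$, and is the set of vectors of even norm over $\mathcal G$. For each $x\in\Lambda_0$ the possible $z$ form a coset of $\operatorname{Im}\mathcal R$.

Let $\Gamma_\rho$ be the stabilizer in $\operatorname{Aut}L$ of the line through $\rho=(0;0,1)$. An element of $\Gamma_\rho$ can be made to fix $\rho$ by composing it with some $D_u$. It then sends $(0;1,0)$ to a null vector with $\mu=1$, and $\mathcal T$ is transitive on these. Hence

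$$
\Gamma_\rho=\{D_u\}\cdot\mathcal T\cdot\operatorname{Aut}\Lambda.\tag{3.2}
$$

We write $\delta$ and $\varepsilon$ for the covering radii of $\Lambda_0$ and $\operatorname{Im}\mathcal R$. Thus $\varepsilon^2=1/4$ over $\mathcal G$, and $\varepsilon^2=3/4$ otherwise.

**Theorem 3.1.** *Suppose that the roots of $\Lambda$ generate a subgroup of finite index in $\Lambda$, and that $\delta^4/4+\varepsilon^2\le1$. Then $L$ is reflective. If the inequality is strict then $S$ and $\Gamma_\rho$ generate $\operatorname{Aut}L$.*

*Proof:* First we show that $\mathcal T$ has finite image in $\operatorname{Aut}L/W$. If $z$ is one of the generators $\mathrm i,\mathrm j,\mathrm k,\theta$ of $\operatorname{Im}\mathcal R$, then $ST_{0,z}$ acts on $II_{1,1}$ by the matrix $\left(\begin{smallmatrix}-z&-1\\-1&0\end{smallmatrix}\right)$ over $\mathbb R[z]\cong\mathbb C$. Its eigenvalues $\bigl(-z\pm\sqrt{4-|z|^2}\bigr)/2$ are distinct roots of unity, so $T_{0,z}$ has finite order modulo $W$. If $a$ is a root of $\Lambda$, then the $(-1)$-reflection in $a$ conjugates $T_{2a,0}\in\mathcal T$ to its inverse, so $T_{4a,0}\in W$. These two facts prove the claim. It follows that $\Gamma_\rho$ and $G=\langle S,\mathcal T\rangle$ also have finite images.

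Now let $v=(\lambda;\mu,\nu)$ be a nonzero null vector of $L$, of least height in its $G$-orbit. If $\mu=0$ then $v$ is a multiple of $\rho$. Otherwise $v\mu^{-1}=T_{\ell,t}(0;1,0)=(\ell;1,t-\ell^2/2)$ for some $\ell$ and $t$. By (3.1), after applying an element of $\mathcal T$ we may suppose that $\ell$ and $t$ lie in the Voronoi cells about $0$ of $\Lambda_0$ and $\operatorname{Im}\mathcal R$. Since $S$ does not lower the height of $v$,

$$
1\le|t-\ell^2/2|^2=(\ell^2)^2/4+|t|^2\le\delta^4/4+\varepsilon^2\le1 .
$$

If the hypothesis holds strictly then this is impossible, so $\operatorname{Aut}L=G\Gamma_\rho$. In any case $\ell$ and $t$ must be vertices of the cells, so $G$ has finitely many orbits on the null lines of $L$. Thus $\operatorname{Aut}L$ is a finite union of double cosets $Gg\Gamma_\rho$, each of which is finite modulo $W$. ∎

**Corollary 3.2.** *The lattices $I^{\mathcal E}_{1,1}$, $I^{\mathcal H}_{1,1}$, $II^{\mathcal G}_{1,1}$ and $II^{\mathcal G}_{5,1}$ are reflective. The group $\operatorname{Aut}II_{1,1}$ is generated by $S$, the $D_u$, and the $T_{0,z}$ with $z\in\operatorname{Im}\mathcal R$.*

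*Proof:* Take $\Lambda=0$ or $E_8^{\mathcal G}$, and use (3.2) for the last claim. The lattice $E_8$ is even, is generated by its roots, and has covering radius 1 [6, Chap. 4]. ∎

*Remark:* Theorem 3.1 also applies to all the further examples in [1, Cor. 6.3], by the covering radii listed there. For $\Lambda=\mathcal G$ one has $\Lambda_0=(1+\mathrm i)\mathcal G$ and $\delta=1$.

## 4. Short vectors

From now on $\mathcal R$ is $\mathcal E$ or $\mathcal H$. The goal of this section is Theorem 4.4, which says that every point of hyperbolic space is near a cusp or near the mirror of a short root. We begin with Blichfeldt's packing argument [3], applied to a cylinder.

**Lemma 4.1.** *Let $A,B>0$, and let $X$ be a $\mathbb Z$-lattice of volume $V$ in the Euclidean space $\mathbb R^{2k}\oplus\mathbb R^l$. Let $\beta$ be the volume of a ball of diameter $\sqrt B$ in $\mathbb R^l$, with $\beta=1$ if $l=0$. If*

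$$
\beta\,\frac{(\pi A/2)^k}{(k+1)!}>V,
$$

*then $X$ contains a nonzero vector $(v,v')$ with $v^2<A$ and $v'^2<B$.*

*Proof:* Let $\phi(y,y')=1-2y^2/A$ when $y^2<A/2$ and $y'^2<B/4$, and let $\phi=0$ elsewhere. The left side of the hypothesis is $\int\phi$. By averaging, the sum of $\phi$ over some translate of $X$ exceeds 1. Let $(y_i,y_i')$, $1\le i\le n$, be the points of this translate where $\phi>0$. Then $n\ge2$ and $\sum y_i^2<(n-1)A/2$, so

$$
\sum_{i<j}(y_i-y_j)^2=n\sum y_i^2-\Bigl(\sum y_i\Bigr)^2<\binom n2A .
$$

Thus $(y_i-y_j)^2<A$ for some $i\ne j$, and $(y_i'-y_j')^2<B$ holds automatically. ∎

**Lemma 4.2.** *Let $1\le m\le N$.*

*(i) If $M$ is selfdual of signature $(m,1)$ and $x\in M\otimes\mathbb R$ has norm $-1$, then some nonzero $w\in M$ satisfies*

$$
w^2+|\langle w|x\rangle|^2<2\qquad\text{and}\qquad|\langle w|x\rangle|^2<b .
$$

*(ii) Every $\mathbb Z$-lattice in $\mathbb R^{fm}$ of volume at most $(\operatorname{vol}\mathcal R)^m$ has a nonzero vector of norm $<5/2$.*

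*Proof:* Put $k=fm/2$ and

$$
Q_m=\frac{\pi^k}{(k+1)!\,(\operatorname{vol}\mathcal R)^m}.
$$

For (i), make $M\otimes\mathbb R=x^\perp\oplus x\mathbb K$ Euclidean by negating the form on $x\mathbb K$. The volume of $M$ remains $(\operatorname{vol}\mathcal R)^{m+1}$, and the two expressions to be bounded are the norms of the two components of $w$. By Lemma 4.1 with $A=2$, $B=b$ and $l=f$, it suffices that $\kappa Q_m>1$, where $\kappa=\beta/\operatorname{vol}\mathcal R$. For (ii) we take $A=5/2$ and $l=0$, and need $(5/4)^kQ_m>1$.

Both sequences are log-concave in $m$, and both are at least 1 at $m=0$. So it is enough to check $m=N$:

| $\mathcal R$ | $Q_N$ | $\kappa$ | $\kappa Q_N$ | $(5/4)^kQ_N$ |
|---|---|---|---|---|
| $\mathcal E$ | $64\pi^6/(27\cdot7!)$ | $5\pi/(4\sqrt3)$ | $1.025\ldots$ | $1.72\ldots$ |
| $\mathcal H$ | $16\pi^8/9!$ | $\pi^2/4$ | $1.032\ldots$ | $2.49\ldots$ |

∎

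The next lemma will be used when $w^2=-1$. Its proof is Venkov's theta series argument [6, Chap. 18], in the form used by Bachoc and Venkov [2] for modular lattices.

**Lemma 4.3.** *Let $\Lambda$ be positive-definite and selfdual, of rank $1\le m\le N$, with no short roots. For every $y\in\Lambda\otimes\mathbb R$ there is a long root $a\in\Lambda$ with $|\langle a|y\rangle|^2\ge y^2/2$.*

*Proof:* Long roots exist by Lemma 4.2(ii). Under $2\operatorname{Re}\langle\ |\ \rangle$, $\Lambda$ is an even $\mathbb Z$-lattice of rank $d=fm$. By Lemma 2.2 its dual is $\Lambda\eta^{-1}$, so its level is $p$. Let $P$ be a homogeneous harmonic polynomial of degree $j=2$ or $4$ on $\mathbb R^d$, and put $k=d/2+j$. By the theorem of Hecke and Schoeneberg and the theta transformation formula [7, §3.1],

$$
F(\tau)=\sum_{a\in\Lambda}P(a)\,e^{2\pi\mathrm i\,a^2\tau}
$$

is a modular form of weight $k$ for $\Gamma_0(p)$, with a character of order at most 2, and

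$$
\tau^{-k}F(-1/\tau)=\text{const}\cdot\sum_{a\in\Lambda}P(a\eta^{-1})\,e^{2\pi\mathrm i\,a^2\tau/p}.
$$

Since $P(0)=0$ and there are no short roots, $F$ vanishes to order at least 2 at each of the two cusps. A nonzero form of this kind has $k(p+1)/12$ zeros in all. This number is less than 4, because $k\le10$ when $p=3$ and $k\le12$ when $p=2$. So $F=0$, and in particular $P$ sums to zero over the long roots.

On a sphere, any homogeneous polynomial of degree 2 or 4 is a constant plus a sum of such $P$. It therefore has the same mean over the long roots as over the sphere $a^2=2$. We may suppose $y^2=1$. Then $|\langle a|y\rangle|^2$ is the norm of the projection of $a$ to a real subspace of dimension $f$. On the sphere this function has mean $2f/d$ and mean square $4f(f+2)/(d(d+2))$. Its maximum over the long roots is at least the ratio of these, which is $2(f+2)/(d+2)\ge4/7$. ∎

**Theorem 4.4.** *Let $M$ be selfdual of signature $(m,1)$, with $1\le m\le N$, and let $x\in M\otimes\mathbb R$ have norm $-1$. Then there is a nonzero $e\in M$ such that either*

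$$
e^2=1\ \text{ and }\ |\langle e|x\rangle|^2\le1,\qquad\text{or}\qquad e^2=0\ \text{ and }\ |\langle e|x\rangle|^2\le p .
$$

*Proof:* Take $w$ as in Lemma 4.2(i), so that $-b<w^2<2$. If $w^2$ is $1$ or $0$ then $e=w$ will do. Otherwise $w^2=-1$, or else $w^2=-2$ and $\mathcal R=\mathcal E$. After multiplying $x$ by a scalar of absolute value 1 we may write $x=wx_0+y$, with $x_0>0$ real and $y\perp w$. Put $Y=y^2$.

*The case $w^2=-1$.* Here $M=\Lambda\oplus w\mathcal R$ with $\Lambda$ positive-definite and selfdual, and $x_0^2=1+Y<b$. We look for $e$ of the form $a+w\gamma$ with $a\in\Lambda$ and $\gamma\in\mathcal R$. With $c=\langle a|y\rangle$ we have

$$
e^2=a^2-|\gamma|^2,\qquad|\langle e|x\rangle|^2=|\gamma|^2(1+Y)+|c|^2-2x_0\operatorname{Re}(\gamma c).\tag{4.1}
$$

Replacing $a$ by a unit multiple, we may always suppose that $c$ is reduced.

If $\Lambda$ has a short root $a$, take $\gamma=1$. Then $e$ is null and $|c|\le x_0$. Lemma 2.1 gives $|c|^2\le2x_0\operatorname{Re}c$, so $|\langle e|x\rangle|^2\le1+Y<p$.

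Otherwise take the long root $a$ of Lemma 4.3. By that lemma and the Cauchy-Schwarz inequality, $|c|^2=tY$ for some $t\in[1/2,2]$. On this interval

$$
(1+t)^2\le5t\qquad\text{and}\qquad(1+t)(2+t)\le8t,
$$

by convexity and inspection of the endpoints. By (4.1), the short root $a+w$ will do if

$$
2x_0\operatorname{Re}c\ge(1+t)Y.\tag{4.2}
$$

Over $\mathcal E$ we have $Y<3/2$, so $x_0^2\ge5Y/3$. Then $(2x_0\operatorname{Re}c)^2\ge3x_0^2|c|^2\ge5tY^2$, and (4.2) holds.

Over $\mathcal H$ we have $Y<1$, so $x_0^2\ge2Y$. With $\gamma$ as in Lemma 2.1, the null vector $a+w\gamma$ will do if

$$
2x_0\operatorname{Re}(\gamma c)\ge(2+t)Y.\tag{4.3}
$$

The left sides of (4.2) and (4.3) are nonnegative, and their product is at least $4x_0^2|c|^2\ge8tY^2$. So one of the two inequalities holds.

*The case $w^2=-2$, $\mathcal R=\mathcal E$.* Here $2x_0^2=1+Y$ and $4x_0^2<5/2$, so $Y<1/4$. Since $w$ is primitive, the projection of $M$ to $w^\perp$ has volume $\operatorname{vol}M/\operatorname{vol}(w\mathcal E)=(\operatorname{vol}\mathcal E)^m/2$. By Lemma 4.2(ii) there is a vector

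$$
e=a-wh/2\in M,\qquad a\perp w,\quad0<a^2<5/2,\quad h=\langle w|e\rangle\in\mathcal E.
$$

Its norm is the integer $a^2-|h|^2/2$. Adding multiples of $w$ to $e$ changes $h$ by arbitrary elements of $2\mathcal E$, so we may suppose that $h$ is a unit or $0$. If $h$ is a unit then $e^2$ is $0$ or $1$. If $h=0$ then $e^2$ is $1$ or $2$, and in the latter event we replace $e$ by the null vector $e+w$, for which $h=-2$. Thus either $e^2=1$ and $|h|\le1$, or $e^2=0$ and $|h|\le2$.

Both vectors $a\mp wh/2$ are nonzero, lie in $M$ and have norm $e^2$. Their inner products with $x$ are $\langle a|y\rangle\pm\bar hx_0$. Taking $e$ to be the one with the smaller inner product in absolute value, we get

$$
|\langle e|x\rangle|^2\le a^2Y+|h|^2x_0^2=e^2Y+|h|^2\bigl(Y+\tfrac12\bigr)\le\frac{e^2+3|h|^2}4 .
$$

This is at most 1 if $e^2=1$, and at most 3 if $e^2=0$. ∎

## 5. The reflection groups

Two short computations remain before the induction. The first extends Lemma 6.5 of [1] to orthogonal roots. The second follows Lemmas 6.4 and 6.7 of [1], and its last step is what removes the index 4.

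**Lemma 5.1.** *Short roots $r,s$ of a lattice $L$ with $|\langle r|s\rangle|\le1$ are equivalent under $\operatorname{Reflec}L$.*

*Proof:* If $r\perp s$ then the reflection in the long root $r-s$ exchanges them. A short root is carried to its unit multiples by its own reflections, so in the remaining case we may suppose $\langle r|s\rangle=1$. The $(-\omega)$-reflection in $r$ then sends $s$ to $s+r\bar\omega$, and the $(-\bar\omega)$-reflection in $s$ sends $r$ to $r+s\omega=(s+r\bar\omega)\omega$. ∎

**Lemma 5.2.** *The group $W=\operatorname{Reflec}I_{2,1}$ contains $\operatorname{Aut}I_{1,1}$.*

*Proof:* Write $I_{2,1}=\mathcal R\oplus II_{1,1}$. By Corollary 3.2 it suffices to show that $W$ contains the $D_u$ and the $T_{0,z}$ with $z\in\operatorname{Im}\mathcal R$.

For a unit $\xi$, the translations $T_{1,\theta/2}$ and $T_{\xi,\theta/2}$ lie in $\mathcal T$ and are conjugate by a reflection of the summand $\mathcal R$. They are therefore equal modulo $W$, and their commutator lies in $W$. By (3.1) this says $T_{0,\xi-\bar\xi}\in W$. In particular $T_{0,\theta}\in W$.

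Next, $ST_{0,\theta}$ multiplies the short root $(0;1,-\omega)$ by $\bar\omega$, and the orthogonal vector $(0;1,\bar\omega)$ by $-\omega$. So it is the product of $D_{-\omega}$ and a reflection in that root, and $D_{-\omega}\in W$. This completes the proof over $\mathcal E$.

Over $\mathcal H$ the same computation applies with any unit of order 3 in place of $\omega$, and with $\theta=\omega-\bar\omega$. The negatives of these units generate the unit group, so $W$ contains every $D_u$. We have $D_uT_{0,z}D_u^{-1}=T_{0,uzu^{-1}}$, and conjugation by $\omega$ permutes $\mathrm i,\mathrm j,\mathrm k$ cyclically. Hence $T_{0,\mathrm i}$, $T_{0,\mathrm j}$ and $T_{0,\mathrm k}$ have a common image modulo $W$. Its square and cube are trivial, since $T_{0,2\mathrm i}$ and $T_{0,\mathrm i+\mathrm j+\mathrm k}$ lie in $W$. So the image is trivial. ∎

**Theorem 5.3.** *Let $L$ be $I^{\mathcal E}_{n,1}$ with $2\le n\le7$, or $I^{\mathcal H}_{n,1}$ with $2\le n\le5$. Then $\operatorname{Reflec}L$ is transitive on the short roots of $L$, and $\operatorname{Reflec}L=\operatorname{Aut}L$.*

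*Proof:* Put $W=\operatorname{Reflec}L$, and write $L=r\mathcal R\oplus M$ with $r^2=1$ and $M=I_{n-1,1}$. In a given $W$-orbit of short roots, choose $s$ so that $h=\langle r|s\rangle$ has least absolute value.

Suppose $|h|>1$. The projection $s-rh$ of $s$ to $M$ has negative norm $1-|h|^2$, so it equals $x\sqrt{|h|^2-1}$ for some $x$ of norm $-1$. Take $e\in M$ as in Theorem 4.4, and put $c=\langle e|s\rangle$.

If $e$ is a short root then $|c|<|h|$, and we set $r'=e$. If $e$ is null then $0<|c|<\sqrt p\,|h|$, the first inequality holding because $x^\perp$ is positive-definite. In this case choose a unit $u$ such that $uc\bar h$ is reduced, and set $r'=r-e\bar u$. By Lemma 2.1,

$$
|\langle r'|s\rangle|^2=|h-uc|^2\le|h|^2-\sqrt p\,|h||c|+|c|^2<|h|^2 .
$$

In both cases $r'$ is a short root with $|\langle r'|s\rangle|<|h|$ and $|\langle r|r'\rangle|\le1$. By Lemma 5.1 some $g\in W$ carries $r'$ to $r$. Then $|\langle r|gs\rangle|<|h|$, contrary to the choice of $s$.

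Therefore $|h|\le1$, and $s$ is equivalent to $r$ by Lemma 5.1. This proves transitivity. The stabilizer of $r$ in $\operatorname{Aut}L$ is $\operatorname{Aut}M$, which lies in $W$ by Lemma 5.2 if $n=2$, and by induction if $n>2$. Hence $W=\operatorname{Aut}L$. ∎

*Remark:* Let $W_0$ be the normal subgroup generated by the reflections in short roots. For the lattices of Theorem 5.3 the proof also gives $\operatorname{Aut}L=W_0\cdot\{\pm I\}$ over $\mathcal E$, and $\operatorname{Aut}L=W_0$ over $\mathcal H$. Indeed, reflections in long roots were used in only two places.

The first was for orthogonal $r$ and $s$ in Lemma 5.1. Their orthogonal complement is $I_{n-2,1}$, by transitivity if $n>2$ and by selfduality if $n=2$. It thus contains a vector $w$ of norm $-1$, and the short root $r+s+w$ has inner product 1 with both $r$ and $s$. So they are equivalent under $W_0$.

The second was the reflection $S$ in Lemma 5.2. The computation there shows that $S\equiv D_{-\omega}$ modulo $W_0$, for every $\omega$ of order 3. Squaring gives $D_{\bar\omega}\in W_0$, and then $S\equiv D_{-1}\equiv-I$. Over $\mathcal H$ the units of order 3 generate all the units, so $S$ and every $D_u$ lie in $W_0$.
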